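\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Lin}{\mathcal{N}_{\Orb}(\G)}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tto}{\rightrightarrows}
\DeclareMathOperator{\supp}{supp}

\title{Invariant linearization of source-trivial proper Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

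\begin{document}

\begin{abstract}
Crainic and Struchiner asked which hypothesis on an orbit of a proper Lie
groupoid with trivial source map ensures that the groupoid is linearizable on
an invariant neighbourhood of that orbit. We give the exact answer for
connected orbits of finite type: the orbit has to be compact or of dimension at
least five. Around an arbitrary orbit of dimension at least five, we prove that
invariant linearizability is equivalent to semi-invariant linearizability
together with local triviality of the source map. On the other hand, every
non-compact connected manifold of dimension at most three, the real line
included, is the orbit of a counterexample. The main tool is a construction of
complete multiplicative Ehresmann connections on the deformation of a groupoid
to its linear model, which reduces the problem to one-parameter families of
orbits.
\end{abstract}

\maketitle
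\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Near any of its orbits, a proper Lie groupoid is isomorphic to a linear model.
This result of Weinstein \cite{Wei02} and Zung \cite{Zun06}, which received its
present form in \cite{CS13,dHF18}, unifies Ehresmann's theorem, local Reeb
stability and the slice theorem for compact groups. For source-proper groupoids
the isomorphism can be chosen between invariant neighbourhoods, and it then
describes all nearby orbits. Around a non-compact orbit, such an
\emph{invariant} linearization may or may not exist. It exists for proper
actions of non-compact Lie groups, and it always forces the source map to be
locally trivial. Crainic and Struchiner posed the following problem in the
introduction of \cite{CS13}.

\begin{problem}\label{prob}
Let $\G$ be a Lie groupoid which is proper at $x$, and whose source map is
trivial over an invariant neighbourhood of $x$. Which hypothesis on the orbit
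$\Orb$ through $x$, if one is needed, guarantees that $\G$ is invariantly
linearizable at $\Orb$?
\end{problem}

Compactness of $\Orb$ is enough \cite{CS13}. Del Hoyo and de Melo showed that
some hypothesis is needed \cite[Example 2.6]{dHdM21}. Their example, which
simplifies one of Weinstein \cite[Example 10.1]{Wei02} and rests on a
submersion of Meigniez \cite{Mei02}, has an exotic $\R^4$ as its orbit. They
also obtained invariant linearizations from complete groupoid metrics, which is
a condition on $\G$ and not on $\Orb$. As far as we know, a positive answer was
not available for any non-compact connected manifold $\Orb$, and all
counterexamples had four-dimensional orbits.

In this paper we solve the problem for orbits of finite type, the class for
which the linearization theorem was originally formulated, and for all
connected orbits of dimension at most three. Call a manifold \emph{linearizing}
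if every groupoid as in Problem~\ref{prob} whose orbit $\Orb$ is diffeomorphic
to it is invariantly linearizable at $\Orb$.

\begin{theorem}\label{thm:main}
Let $\Orb$ be a connected manifold.
\begin{enumerate}
\item If $\Orb$ is of finite type, then it is linearizing if and only if it is
compact or $\dim\Orb\geq5$.
\item If $\dim\Orb\leq3$, then it is linearizing if and only if it is compact.
\end{enumerate}
\end{theorem}

Section~\ref{sec:complete} contains the main tool, which holds for all orbits.
A slice at $x$ determines a family of Lie groupoids over $\R$, whose fibre at
$0$ is the linear model and whose fibre at $1$ is an invariant neighbourhood of
$\Orb$ in $\G$. Along this family, each orbit of the linear model is deformed
into an orbit of $\G$. Theorem~\ref{thm:lines} and Lemma~\ref{lem:slice} give
the following criterion.

\begin{theorem}\label{thm:intro-lines}
A Lie groupoid which is proper at $x$ is invariantly linearizable at the orbit
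of $x$ if and only if, for some slice, each of these one-parameter families of
orbits is a fibre bundle over $\R$.
\end{theorem}

The idea of the proof comes from Lau and M\u{a}rcu\c{t} \cite{LM26}. A complete
multiplicative Ehresmann connection trivializes a family of Lie groupoids.
Extending an argument of del Hoyo \cite{dH16}, they build such a connection by
prescribing it on disjoint walls, which trap the horizontal curves, and gluing
with an invariant partition of unity \cite[Theorem 6.7 and Lemma 6.9]{LM26}.
Their walls come from local trivializations of a source-proper family. Our
family is not source-proper, and its triviality is what has to be proved. We
therefore build the walls from one orbit at a time, and separate them by an
induction over invariant polynomials.

In Section~\ref{sec:high} we verify the criterion in high dimensions. A
linearization is called semi-invariant if its domain in the linear model is
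invariant. It is known to exist when $\Orb$ is of finite type \cite{CS13}. The
next result (Theorem~\ref{thm:high}) makes no finiteness assumption.

\begin{theorem}
Let $\G$ be proper at $x$, and let the orbit $\Orb$ of $x$ have dimension at
least five. Then $\G$ is invariantly linearizable at $\Orb$ if and only if it
is semi-invariantly linearizable at $\Orb$ and its source map is trivial over a
neighbourhood of $x$.
\end{theorem}

The one-parameter part of the proof uses classical methods: two-sided engulfing
as in \cite{Sta62,McM64}, and the passage from fibrewise engulfing to local
triviality as in \cite[Essay II]{KS77} and \cite{Mei02}. For related work on
fibrations with non-compact fibres, see also \cite{Cha81b}. These methods take
no account of isotropy, and it is Theorem~\ref{thm:intro-lines} that makes them
applicable to groupoids whose orbits vary in dimension.

Section~\ref{sec:low} gives the counterexamples (Theorem~\ref{thm:low}). As in
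\cite{Wei02,dHdM21}, an exotic smooth structure is hidden from the source map
by multiplying with a compact group. The new point is to let a torus act on the
normal space, so that an orbit of any dimension below four is a limit of exotic
four-dimensional orbits.

We do not decide which manifolds of infinite type and of dimension at least
four are linearizing; see Question~\ref{q}.

\section{Preliminaries}

\subsection{Assumptions and conventions}
Manifolds, including spaces of arrows, are smooth, Hausdorff, second countable
and without boundary. We write $\bs$ and $\bt$ for the source and target maps.
A groupoid is \emph{proper at $x$} if every sequence of arrows whose sources
and targets tend to $x$ has a convergent subsequence. A manifold is of
\emph{finite type} if it has a proper Morse function with finitely many
critical points; it is then the interior of a compact manifold with boundary.

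Fibre bundles and trivializations are smooth unless they are called
topological. A fibre bundle over a vector space is trivial
\cite[Lemma 2.5]{dHdM21}. An \emph{isotopy of} a manifold is a continuous
family of homeomorphisms $h_s$, $s\in[0,1]$, with $h_0=\mathrm{id}$. Its
support is the closure of the set of points moved by some $h_s$.

\subsection{Linear models}
Let $K$ be a compact Lie group and $V$ a finite-dimensional representation of
$K$. By an \emph{equivariant submersion} we mean a $K$-equivariant surjective
submersion $\pi\colon P\to V$, where $K$ acts freely on $P$. We write $P_v$ for
its fibres and $K_v$ for the stabilizer of $v$. It defines a proper Lie
groupoid
\[
\G(\pi):=(P\times_VP)/K\tto P/K,\qquad \bs[p,q]=[q],\quad \bt[p,q]=[p],
\]
whose orbits are the manifolds $P_v/K_v$. We call $\pi$ \emph{equivariantly
trivial} if $P$ is equivariantly diffeomorphic over $V$ to $P_0\times V$. Such
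a diffeomorphism can always be normalized to be the identity on $P_0$.

Now let $\G\tto M$ be proper at $x$, with orbit $\Orb$. The isotropy group $K$
at $x$ is compact. It acts linearly on $V:=T_xM/T_x\Orb$, and freely on
$P_0:=\bs^{-1}(x)$ by $a\cdot p=pa^{-1}$. The \emph{linear model} $\Lin$ is the
groupoid of the projection $P_0\times V\to V$. Its arrows are written
$[p,q,v]$, and those with $v=0$ are identified with the arrows $pq^{-1}$ of
$\G|_\Orb$. The linear model of a groupoid $\G(\pi)$ at the orbit $P_0/K$ is
given by the original $K$, $V$ and $P_0$.

\begin{definition}[\cite{CS13}]
A \emph{linearization} at $\Orb$ is an isomorphism
$\lambda\colon\Lin|_{U'}\to\G|_U$ which is the identity on $\G|_\Orb$, where
$U'$ and $U$ are open neighbourhoods of $\Orb$. It is \emph{semi-invariant} if
$U'$ is invariant, and \emph{invariant} if both $U'$ and $U$ are.
\end{definition}

\begin{theorem}[{\cite[Theorem 1, Corollaries 1 and 2]{CS13}}]\label{thm:CS}
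If $\G$ is proper at $x$, then it has a linearization at $\Orb$. This can be
chosen semi-invariant if $\Orb$ is of finite type. It can be chosen invariant
if $\Orb$ is compact and $\bs$ is trivial over a neighbourhood of $x$.
\end{theorem}

\subsection{Slices}
We recall from \cite{CS13} how these notions translate into properties of an
equivariant submersion. Fix a linearization $\lambda$ and an invariant open
ball $W\subset V$ around $0$, small enough that $[1_x,v]\in U'$ for all
$v\in W$. The \emph{slice} $\Sigma:=\{\lambda[1_x,v]:v\in W\}$ is transverse to
the orbits, and $\lambda$ identifies $\G|_\Sigma$ with $K\ltimes W$. Put
$P:=\bs^{-1}(\Sigma)$. Right multiplication by inverses of arrows of
$\G|_\Sigma$ is a free action of $K$ on $P$. After identifying
$\Sigma\cong W\cong V$ equivariantly, the source map becomes an equivariant
submersion $\pi\colon P\to V$, which we call a \emph{slice presentation}. The
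set $\bt(P)$ is an invariant open neighbourhood of $\Orb$, and
\begin{equation}\label{eq:slice}
\G(\pi)\longrightarrow\G|_{\bt(P)},\qquad [p,q]\longmapsto pq^{-1},
\end{equation}
is an isomorphism.

\begin{lemma}\label{lem:slice}
Let $\pi$ be a slice presentation obtained from $\lambda$.
\begin{enumerate}
\item If $\bs$ is trivial over a neighbourhood of $x$ and $W$ is small enough,
then $\pi$ is a trivial fibre bundle.
\item If $\lambda$ is semi-invariant, then there is an equivariant open
embedding $e\colon P_0\times V\to P$ over $V$ with $e(p,0)=p$.
\item If $\lambda$ is invariant, then $\pi$ is equivariantly trivial.
Conversely, if $\pi$ is equivariantly trivial, then $\G$ is invariantly
linearizable at $\Orb$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) holds because $\pi$ is the restriction of $\bs$ over $\Sigma$. If $U'$
is invariant, then $e(p,v):=\lambda[p,1_x,v]$ is defined on $P_0\times W$ and
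is an equivariant diffeomorphism onto $P\cap\G|_U$. This proves (2). If $U$ is
invariant too, then $P\subset\G|_U$, so $e$ is onto. Conversely, a normalized
equivariant trivialization induces an isomorphism $\Lin\to\G(\pi)$, and its
composition with \eqref{eq:slice} is an invariant linearization.
\end{proof}

\subsection{Two theorems of geometric topology}
The first is the bundle theorem of Kirby and Siebenmann. Its fibres need not be
compact.

\begin{theorem}[{\cite[Essay II, \S\S1--2]{KS77}}]\label{thm:KS}
A smooth submersion which is a topological fibre bundle, with fibres of
dimension different from four, is a smooth fibre bundle.
\end{theorem}

The second is the engulfing theorem for nested open sets.

\begin{theorem}\label{thm:engulf}
For all $r\leq n-3$ there is an integer $m$ with the following property. Let
$(\Omega_0,\Omega_0')\supset\dots\supset(\Omega_m,\Omega_m')$ be pairs of open
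subsets of a PL $n$-manifold. Assume that, for $i<m$ and $0\leq j\leq r$, every
map $(D^j,\partial D^j)\to(\Omega_{i+1},\Omega'_{i+1})$ is homotopic in
$\Omega_i$, relative to $\partial D^j$, to a map into $\Omega_i'$. Let $\Pi$ be
a closed subpolyhedron of $\Omega_0$ of dimension at most $r$, such that
$\Pi\subset\Omega_m$ and $\Pi\setminus\Omega_m'$ is compact. Then there is a
compactly supported isotopy $h_s$ of $\Omega_0$ with
$\Pi\subset h_1(\Omega_0')$.
\end{theorem}

For a constant sequence of pairs this is the theorem of Stallings \cite{Sta62}.
The nested form goes back to \cite{McM64,Bin68}; see \cite{SGH74} and
\cite[\S3]{Cha81a}. The hypothesis is often stated for maps of finite
polyhedral pairs. That version follows from the one above by induction over
skeleta, at the cost of increasing $m$.

\section{Complete connections on the deformation to the linear model}
\label{sec:complete}

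\subsection{The deformation family}
Fix an equivariant submersion $\pi\colon P\to V$, and consider
\[
\PP:=\{(p,v,\eps)\in P\times V\times\R:\pi(p)=\eps v\},
\]
with its projections $f\colon\PP\to V$ and $\eps\colon\PP\to\R$. Being a base
change of $\pi$, the map $(f,\eps)$ is an equivariant submersion onto
$V\times\R$, where $K$ acts trivially on $\R$. Its groupoid
$\G(f,\eps)\to\R$ is a family of Lie groupoids in the sense of \cite{LM26}. The
fibre at $\eps=1$ is $\G(\pi)$, and the fibre at $\eps=0$ is the linear model.
For $v\in V$, put $\PP_v:=f^{-1}(v)$. The submersion
\begin{equation}\label{eq:line}
\eps\colon\PP_v/K_v\longrightarrow\R
\end{equation}
deforms the orbit $P_0/K_v$ of the linear model into the orbit $P_v/K_v$ of
$\G(\pi)$. These are the families of orbits in Theorem~\ref{thm:intro-lines}.

A \emph{lift} is a $K$-invariant vector field $\xi$ on $\PP$ with $Tf(\xi)=0$
and $\xi(\eps)=1$. For any lift, $(\xi,\xi)$ descends to a multiplicative
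vector field on $\G(f,\eps)$. This spans a multiplicative Ehresmann connection
for the family, which is complete if $\xi$ is. Lifts are the invariant sections
of an equivariant affine bundle. So they can be extended from closed invariant
submanifolds, and glued with invariant partitions of unity.

\begin{theorem}\label{thm:lines}
The following are equivalent:
\begin{enumerate}
\item $\pi$ is equivariantly trivial;
\item for every $v\in V$, the map \eqref{eq:line} is a fibre bundle;
\item there is a complete lift.
\end{enumerate}
\end{theorem}

Clearly (1) implies (2). Given (3), the time-one flow maps
$\{\eps=0\}=P_0\times V$ onto $\{\eps=1\}\cong P$, equivariantly and over $V$,
which gives (1). The rest of the section proves that (2) implies (3).

\subsection{Barriers}
We replace tangency to a wall by an inequality, because an inequality passes
from one orbit to the nearby ones.

\begin{definition}
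Let $Q\subset\PP$ be compact and invariant, and let $k\geq1$ be an integer. A
\emph{barrier} for $(Q,k)$ is a triple $(B,\varphi,\xi)$, where $B\subset V$ is
compact and invariant, $\varphi$ is an invariant, compactly supported smooth
function on $\PP$ which equals $1$ near $Q$, and $\xi$ is a lift, such that
\[
|\xi(\varphi)|\leq\frac1{4k}\qquad\text{on}\quad
f^{-1}(B)\cap\{|\eps|\leq k\}.
\]
Its \emph{wall} is the set $f^{-1}(B)\cap\supp(d\varphi)$, which is compact,
invariant and disjoint from $Q$. A \emph{system} for $(Q,k)$ is a finite
collection of barriers with pairwise disjoint walls. It \emph{covers}
$L\subset V$ if the interiors of its sets $B$ cover $L$.
\end{definition}

\begin{lemma}\label{lem:trap}
Let $(B,\varphi,\xi)$ be a barrier for $(Q,k)$, and let $\eta$ be a lift which
equals $\xi$ on its wall. An integral curve of $\eta$ through a point of
$Q\cap f^{-1}(B)$ with $|\eps|\leq k$ is defined, in both directions, for as
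long as $|\eps|\leq k$.
\end{lemma}

\begin{proof}
The curve stays in $f^{-1}(B)$, where $\eta(\varphi)=\xi(\varphi)$. It starts
with $\varphi=1$, and the time in question is at most $2k$. Hence
$\varphi\geq1/2$ along the curve, which therefore remains in the compact set
$\supp\varphi$.
\end{proof}

\begin{lemma}\label{lem:orbit}
If \eqref{eq:line} is a fibre bundle, then for every $(Q,k)$ there is a barrier
whose set $B$ is a neighbourhood of the orbit $Kv$.
\end{lemma}

\begin{proof}
The bundle \eqref{eq:line} is trivial, so it carries a complete vector field
projecting to $\partial_\eps$. Lift it horizontally, using a principal
connection, to a $K_v$-invariant vector field $\xi_v$ on $\PP_v$. Since $K_v$
is compact, $\xi_v$ is complete. Its flow gives a $K_v$-equivariant
identification $\PP_v\cong P_0\times\R$ under which $\xi_v=\partial_\eps$.

In these coordinates put $\varphi_v(p,\eps):=b(p)\chi(\eps)$. Here $b$ and
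$\chi$ have compact support, $b$ is $K_v$-invariant, $\chi=1$ near $[-k,k]$,
and both are chosen so that $\varphi_v=1$ near $Q\cap\PP_v$. Then
$\xi_v(\varphi_v)=0$ where $|\eps|\leq k$.

Extend $\xi_v$ and $\varphi_v$ by equivariance to the closed submanifold
$f^{-1}(Kv)\cong K\times_{K_v}\PP_v$. By a partition of unity and averaging,
extend them further to a lift $\xi$ and to an invariant, compactly supported
function $\varphi$ which equals $1$ near $Q$. The set where $|\eps|\leq k$ and
$|\xi(\varphi)|\geq1/(4k)$ is compact, and its image under $f$ misses $Kv$. Let
$B$ be a compact invariant neighbourhood of $Kv$ which misses this image.
\end{proof}

The walls given by this lemma for different orbits may intersect. Moving one of
them further out may shrink its set $B$, so they cannot simply be separated one
after the other. The next lemma gets around this.

\begin{lemma}\label{lem:system}
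Assume condition (2) of Theorem~\ref{thm:lines}. For every $(Q,k)$ and every
compact invariant set $L\subset V$, there is a system for $(Q,k)$ covering $L$.
\end{lemma}

\begin{proof}
Let $\sigma_1,\dots,\sigma_N$ generate the algebra of invariant polynomials on
$V$. They separate the orbits of $K$. By induction on $j$, we prove the lemma
for all $(Q,k)$ and all $L$ on which $\sigma_{j+1},\dots,\sigma_N$ are
constant. For $j=0$ the set $L$ is empty or a single orbit, and
Lemma~\ref{lem:orbit} applies. The case $j=N$ is the assertion.

Let $j\geq1$. For $J\subset\R$, write $L_J:=L\cap\sigma_j^{-1}(J)$. By
induction, for each $c\in\R$ some system for $(Q,k)$ covers $L_{\{c\}}$. As $L$
is compact, it also covers $L_J$ for a neighbourhood $J$ of $c$. So there are
numbers $c_0<\dots<c_l$ with $\sigma_j(L)\subset[c_0,c_l]$, and systems
$\mathcal B_1,\dots,\mathcal B_l$ for $(Q,k)$, such that $\mathcal B_i$ covers
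$L_{[c_{i-1},c_i]}$.

Let $Q'$ be the union of $Q$ with all the walls of these systems. Using the
induction hypothesis again, choose systems $\mathcal B'_0,\dots,\mathcal B'_l$
for $(Q',k)$ such that $\mathcal B_i'$ covers $L_{\{c_i\}}$. Their barriers are
also barriers for $(Q,k)$. Take $\delta>0$ so small that $\mathcal B_i'$ covers
$L_{[c_i-\delta,c_i+\delta]}$ and $4\delta<c_i-c_{i-1}$ for all $i$. Now
replace each set $B$ by
\begin{align*}
&B\cap\sigma_j^{-1}[c_{i-1}+\delta,\,c_i-\delta]
  &&\text{if it belongs to }\mathcal B_i,\\
&B\cap\sigma_j^{-1}[c_i-2\delta,\,c_i+2\delta]
  &&\text{if it belongs to }\mathcal B_i'.
\end{align*}
The resulting barriers together still cover $L$. Walls from two different
$\mathcal B_i$ lie over disjoint intervals, and so do walls from two different
$\mathcal B_i'$. Finally, the walls of the $\mathcal B_i$ lie in $Q'$, while
those of the $\mathcal B_i'$ miss $Q'$. Hence all the walls are disjoint.
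\end{proof}

\subsection{Gluing}
The last step is the gluing argument of \cite[Lemma 6.9]{LM26}.

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Assume (2). We choose, inductively, compact invariant sets
$Q_1\subset Q_2\subset\cdots$ whose interiors cover $\PP$, and a system for
$(Q_k,k)$ covering $f(Q_k)$. We require $Q_k$ to contain the walls of all the
earlier systems. Let $(B_\alpha,\varphi_\alpha,\xi_\alpha)$ be the barriers of
all these systems, and $S_\alpha$ their walls. The walls of the $k$-th system
miss $Q_k$, so the $S_\alpha$ are pairwise disjoint and locally finite.

The sets $\PP\setminus\bigcup_{\beta\neq\alpha}S_\beta$ therefore form an
invariant open cover. For a subordinate invariant partition of unity
$\{\chi_\alpha\}$, the lift $\xi:=\sum_\alpha\chi_\alpha\xi_\alpha$ equals
$\xi_\alpha$ on $S_\alpha$. For all large $k$, a given point of $\PP$ lies in
$Q_k$, satisfies $|\eps|\leq k$, and is mapped by $f$ into one of the sets
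$B_\alpha$ of the $k$-th system. By Lemma~\ref{lem:trap}, its integral curve is
defined while $|\eps|\leq k$. So $\xi$ is complete.
\end{proof}

Combining the criterion with Theorem~\ref{thm:KS} gives an equivariant version
of the bundle theorem.

\begin{corollary}\label{cor:top}
Suppose that $P$ is equivariantly homeomorphic over $V$ to $P_0\times V$, and
that $\G(\pi)$ has no orbit of dimension four. Then $\pi$ is equivariantly
trivial.
\end{corollary}

\begin{proof}
Each map \eqref{eq:line} is a topological fibre bundle, with fibres of the same
dimension as the orbit $P_v/K_v$. Apply Theorems~\ref{thm:KS}
and~\ref{thm:lines}.
\end{proof}

\section{Orbits of dimension at least five}\label{sec:high}

\begin{theorem}\label{thm:high}
Let $\G$ be proper at $x$, and let the orbit $\Orb$ of $x$ satisfy
$\dim\Orb\geq5$. The following are equivalent:
\begin{enumerate}
\item $\G$ is invariantly linearizable at $\Orb$;
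\item $\G$ is semi-invariantly linearizable at $\Orb$, and $\bs$ is trivial
over a neighbourhood of $x$.
\end{enumerate}
\end{theorem}

A semi-invariant linearization embeds each orbit of the linear model as an open
subset of the corresponding orbit of $\G$. We will show that this subset can be
stretched over the whole orbit.

\subsection{Absorbing open sets}

\begin{definition}
An open subset $U$ of a manifold $Y$ is \emph{absorbing} if, for all compact
sets $C\subset U$ and $Q\subset Y$, there is a compactly supported isotopy
$h_s$ of $Y$ which fixes $C$ pointwise and satisfies $h_1(Q)\subset U$.
\end{definition}

\begin{lemma}\label{lem:upstairs}
Let $e_t\colon F\to F$, $t\in\R$, be a smooth family of open embeddings with
$e_0=\mathrm{id}$. Then each $e_t(F)$ is absorbing in $F$.
\end{lemma}

\begin{proof}
After rescaling the parameter we may assume $t=1$. Let $C\subset e_1(F)$ and
$Q\subset F$ be compact, and put $C_0:=e_1^{-1}(C)$. By the isotopy extension
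theorem, there is a compactly supported smooth isotopy $a_s$ of $F$ which
equals $e_s$ on $C_0$. By the same theorem, there is a compactly supported
isotopy $b_s$ which equals $a_s^{-1}e_s$ on $C_0\cup a_1^{-1}(Q)$. Then $b_s$
fixes $C_0$. So $a_1b_sa_1^{-1}$ fixes $C$, and for $s=1$ it maps $Q$ onto
$e_1(a_1^{-1}(Q))$.
\end{proof}

In high dimensions, being absorbing descends along bundles with compact fibre.

\begin{proposition}\label{prop:descent}
Let $q\colon\widetilde Y\to Y$ be a principal bundle with compact structure
group, where $n:=\dim Y\geq5$, and let $U\subset Y$ be open. If $q^{-1}(U)$ is
absorbing in $\widetilde Y$, then $U$ is absorbing in $Y$.
\end{proposition}

\begin{proof}
We use that $q$ is proper and that maps of discs lift along $q$.

\emph{Step 1: homotopy conditions.} We claim the following.
\begin{enumerate}
\item[(a)] Let $C\subset U$ be compact. Every map
$\gamma\colon(D^j,\partial D^j)\to(Y\setminus C,U\setminus C)$ is homotopic in
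$Y\setminus C$, relative to the boundary, to a map into $U\setminus C$.
\item[(b)] Let $C\subset Q$ be compact with $C\subset U$. There are compact
sets $C'\subset Q'$ with $C\subset C'\subset U$ and $Q\subset Q'$, such that
every map $\gamma\colon(D^j,\partial D^j)\to(Y\setminus C',Y\setminus Q')$ is
homotopic in $Y\setminus C$, relative to the boundary, to a map into
$Y\setminus Q$.
\end{enumerate}
Let $\tilde\gamma$ denote a lift of $\gamma$. For (a), take an isotopy
$\tilde h_s$ of $\widetilde Y$ which fixes
$q^{-1}(C\cup\gamma(\partial D^j))$ and moves $\tilde\gamma(D^j)$ into
$q^{-1}(U)$. Then $q\tilde h_s\tilde\gamma$ is the required homotopy.

For (b), take a compactly supported isotopy $\tilde h_s$ which fixes
$q^{-1}(C)$ and moves $q^{-1}(Q)$ into $q^{-1}(U)$. Put
\[
C':=q\big(\tilde h_1(q^{-1}(Q))\big),\qquad
Q':=Q\cup C'\cup q(\supp\tilde h).
\]
The homotopy $q\tilde h_s^{-1}\tilde\gamma$ is constant on $\partial D^j$,
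avoids $C$, and ends outside $Q$.

\emph{Step 2: moving $Q$ off a dual $2$-skeleton.} Let $C\subset U$ and
$Q\subset Y$ be compact. We may assume that $C\subset Q$. Let $m$ be given by
Theorem~\ref{thm:engulf} for $r=2$. Starting from $(C_0,Q_0):=(C,Q)$, apply (b)
$m$ times to obtain pairs $(C_i,Q_i)$. The pairs
$(\Omega_i,\Omega_i'):=(Y\setminus C_i,Y\setminus Q_i)$ satisfy the hypothesis
of that theorem.

Choose a smooth triangulation of $Y$ having a finite subcomplex $A$ with
$C_m\subset A\subset U$. Let $\Pi$ be the full subcomplex of the barycentric
subdivision spanned by the barycentres of the simplices which have dimension at
least $n-2$ and do not lie in $A$. Then $\Pi$ is closed, has dimension at most
$2$, and misses $A$. Theorem~\ref{thm:engulf} gives an isotopy $h_s$ of $Y$,
with compact support disjoint from $C$, such that
$h_1(Q)\cap\Pi=\emptyset$.

\emph{Step 3: engulfing an $(n-3)$-skeleton.} Let $L$ be a finite subcomplex
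whose interior contains $A\cup h_1(Q)$, and let $J$ be the union of $A$ with
the $(n-3)$-skeleton of $L$. By (a), Theorem~\ref{thm:engulf} applies with
$r=n-3$ to the constant sequence of pairs $(Y\setminus A,U\setminus A)$ and to
the polyhedron $J\setminus A$. We obtain an isotopy $g_s$ of $Y$, with compact
support disjoint from $A$, such that $J\subset g_1(U)$.

\emph{Step 4: stretching.} Let $J_*$ be the full subcomplex of the barycentric
subdivision spanned by the barycentres of the simplices not lying in $J$. A
simplex of $J_*$ is given by a chain $\Delta_0<\dots<\Delta_l$ of such
simplices. If $\Delta_l$ lies in $L$, then this simplex belongs to $\Pi$.
Otherwise it misses the interior of $L$. Thus $h_1(Q)\cap J_*=\emptyset$.

Every point outside $J\cup J_*$ lies on a unique segment joining $J$ to $J_*$
inside a simplex of the subdivision, and only finitely many simplices meet $J$.
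Pushing along these segments gives a compactly supported isotopy $\kappa_s$
which fixes $J\cup J_*$ and moves the compact set $h_1(Q)$ into the
neighbourhood $g_1(U)$ of $J$. The isotopy $g_s^{-1}\kappa_sh_s$ fixes $C$ and
moves $Q$ into $U$.
\end{proof}

\subsection{One-parameter families}

\begin{lemma}\label{lem:family}
Let $p\colon Y\to\R$ be a submersion, and let $e\colon F\times\R\to Y$ be an
open embedding over $\R$, with image $U$. If $U\cap Y_t$ is absorbing in
$Y_t:=p^{-1}(t)$ for every $t$, then $p$ is topologically trivial.
\end{lemma}

\begin{proof}
All homeomorphisms of $Y$ in this proof preserve $p$. For $Q\subset Y$ and
$J\subset\R$, write $Q_J:=Q\cap p^{-1}(J)$.

\emph{Step 1: for compact $C\subset U$ and $Q\subset Y$, and for $c\in\R$,
there is a compactly supported isotopy $\Phi_s$ of $Y$ which fixes $C$ and
satisfies $\Phi_1(Q_J)\subset U$ for some neighbourhood $J$ of $c$.}

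Choose a compactly supported isotopy $h_s$ of $Y_c$ which fixes a neighbourhood
of $C\cap Y_c$ and moves $Q\cap Y_c$ into $U$. Its support $S$ misses $C$. Let
$D$ be a precompact open neighbourhood of $S$ in $Y_c$. The flow of a vector
field projecting to $\partial_t$ gives an open embedding
$\psi\colon D\times I\to Y$ over an open interval $I\ni c$, with $\psi(y,c)=y$.
Shrink $I$ so that $\psi(S\times I)$ misses $C$. For a compactly supported
function $\chi\colon I\to[0,1]$ with $\chi(c)=1$, put
\[
\Phi_s(\psi(y,t)):=\psi(h_{s\chi(t)}(y),t),
\]
and extend by the identity. Then $\Phi_1(Q\cap Y_c)\subset U$, and $J$ exists
because $Q$ is compact.

\emph{Step 2: for compact $C\subset U$ and $Q\subset Y$, some homeomorphism of
$Y$ fixes $C$ and maps $Q$ into $U$.}

By Step 1, there are numbers $c_0<\dots<c_l$ with $p(Q)\subset[c_0,c_l]$, and
compactly supported isotopies $\Phi^i$ fixing $C$, such that
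$\Phi^i_1(Q_{[c_{i-1},c_i]})\subset U$. Consider the compact sets
\[
C':=C\cup\bigcup_i\Phi_1^i\big(Q_{[c_{i-1},c_i]}\big)\subset U,\qquad
Q':=Q\cup\bigcup_i\supp\Phi^i.
\]
Step 1 now gives isotopies $\Psi^0,\dots,\Psi^l$ fixing $C'$, and $\delta>0$,
such that $\Psi_1^i(Q'_{[c_i-\delta,c_i+\delta]})\subset U$ and
$4\delta<c_i-c_{i-1}$ for all $i$. Choose continuous functions
$\alpha_i,\beta_i\colon\R\to[0,1]$ as follows. The function $\alpha_i$ is
supported in $(c_{i-1},c_i)$ and equals $1$ on $[c_{i-1}+\delta,c_i-\delta]$.
The function $\beta_i$ is supported in $(c_i-2\delta,c_i+2\delta)$ and equals
$1$ on $[c_i-\delta,c_i+\delta]$. Define homeomorphisms $\Phi$ and $\Psi$ of
$Y$ by
\[
\Phi(y):=\Phi^i_{\alpha_i(p(y))}(y),\qquad
\Psi(y):=\Psi^i_{\beta_i(p(y))}(y)
\]
over the supports of $\alpha_i$ and $\beta_i$ respectively, and by the identity
elsewhere.

The composition $\Psi\Phi$ fixes $C$. Let $y\in Q$. If $|p(y)-c_i|\leq\delta$
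for some $i$, then $\Phi(y)\in Q'_{[c_i-\delta,c_i+\delta]}$, and $\Psi$ maps
this point into $U$. Otherwise $\Phi(y)\in C'\subset U$, and $\Psi$ fixes this
point.

\emph{Step 3: conclusion.} The property in Step 2 passes from $U$ to its image
under any homeomorphism of $Y$. Choose increasing sequences of compact sets
$D_k\subset F\times\R$ and $Q_k\subset Y$ whose interiors cover these spaces.
Put $e_0:=e$ and $C_0:=D_0$. Given $e_k$ and $C_k$, let $\Theta$ be a
homeomorphism of $Y$ which fixes $e_k(C_k)$ and maps $Q_k$ into the image of
$e_k$. Put
\[
e_{k+1}:=\Theta^{-1}e_k,\qquad
C_{k+1}:=C_k\cup D_{k+1}\cup e_{k+1}^{-1}(Q_k).
\]
Then $e_{k+1}=e_k$ on $C_k$, so the $e_k$ stabilize on compact sets to an open
embedding over $\R$. Its image contains every $Q_k$, so it is a homeomorphism
onto $Y$.
\end{proof}

\subsection{Invariant linearization}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
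The source map of the linear model is a fibre bundle with fibre $P_0$, so (1)
implies (2); see also \cite[Lemma 2.3]{dHdM21}.

Assume (2). By Lemma~\ref{lem:slice}, there is a slice presentation
$\pi\colon P\to V$ which is a trivial fibre bundle, together with an
equivariant open embedding $e\colon P_0\times V\to P$ over $V$ extending the
identity of $P_0$. Fix $v\in V$. The map $\eps\colon\PP_v\to\R$ is a pullback
of $\pi$, so it has a trivialization which is the identity on $P_0$. This
trivialization need not be equivariant. Consider the $K_v$-equivariant open
embedding
\[
P_0\times\R\longrightarrow\PP_v,\qquad
(p,\eps)\longmapsto\big(e(p,\eps v),v,\eps\big).
\]
In the trivialization, it is a family as in Lemma~\ref{lem:upstairs}. So its
image is absorbing in each fibre of $\PP_v\to\R$.

Now divide by $K_v$. The fibres of \eqref{eq:line} have dimension
\[
\dim P_0-\dim K_v\geq\dim P_0-\dim K=\dim\Orb\geq5.
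\]
By Proposition~\ref{prop:descent}, the image of the induced embedding
$(P_0/K_v)\times\R\to\PP_v/K_v$ is absorbing in each of them. Hence
\eqref{eq:line} is topologically trivial by Lemma~\ref{lem:family}, and it is a
smooth fibre bundle by Theorem~\ref{thm:KS}. As $v$ was arbitrary,
Theorem~\ref{thm:lines} shows that $\pi$ is equivariantly trivial.
Lemma~\ref{lem:slice}(3) gives (1).
\end{proof}

Together with Theorem~\ref{thm:CS}, this yields the following.

\begin{corollary}\label{cor:high}
Let $\G$ be proper at $x$, and suppose that the orbit of $x$ is of finite type
and has dimension at least five. Then $\G$ is invariantly linearizable at this
orbit if and only if $\bs$ is trivial over a neighbourhood of $x$.
\end{corollary}

\section{Orbits of dimension at most four}\label{sec:low}

We say that a $4$-manifold has a \emph{collared end} if it contains a closed
subset which is a smooth copy of $N\times[0,\infty)$, where $N$ is a closed
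connected $3$-manifold. Every non-compact $4$-manifold of finite type has one.

\begin{theorem}\label{thm:low}
Let $\Orb$ be a connected non-compact manifold. Assume that $\dim\Orb\leq3$, or
that $\dim\Orb=4$ and $\Orb$ has a collared end. Then $\Orb$ is an orbit of a
proper, source-connected Lie groupoid which has globally trivial source map and
is not invariantly linearizable at $\Orb$.
\end{theorem}

\subsection{An exotic half-space}
There is a smooth manifold $\mathcal R$, homeomorphic to $\R^4$, containing a
compact set no neighbourhood of which embeds smoothly in $\R^4$; see
\cite{Gom83} and \cite[\S9.4]{GS99}. We will attach $\mathcal R$ to an end of a
$4$-manifold. This is the standard end-sum construction, which was used for
collared ends in \cite{BE98}.

\begin{lemma}\label{lem:R}
For no $3$-manifold $N$ does $\mathcal R$ embed smoothly in $N\times S^1$ or in
$N\times\R$.
\end{lemma}

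\begin{proof}
Since $\R$ embeds in $S^1$, it suffices to treat $N\times S^1$. Let
$B\subset\mathcal R$ be a precompact open topological ball containing the
compact set above. An embedding of $\mathcal R$ would map $B$ into
$D\times S^1$, for a compact $3$-manifold $D$ with boundary. After doubling
$D$, we get an embedding of $B$ in $N'\times S^1$ with $N'$ closed and
connected. As $B$ is simply connected, this lifts to an embedding in
$\widetilde N'\times\R$, where $\widetilde N'$ is the universal cover.

It is a standard consequence of the prime decomposition and of geometrization
\cite{BBBMP10} that the universal cover of a closed $3$-manifold is
diffeomorphic to an open subset of $S^3$. So $B$ embeds in
$S^3\times\R\cong\R^4\setminus\{0\}$, a contradiction.
\end{proof}

Every connected non-compact $4$-manifold contains a closed subset which is a
smooth copy of a half-space, namely a neighbourhood of a proper ray
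\cite[\S\S2--3]{CKS12}.

\begin{lemma}\label{lem:half}
There is a smooth structure on the topological manifold $\R^3\times\R$ which is
standard on $\R^3\times(-\infty,1)$, and in which $\R^3\times(0,\infty)$ is
diffeomorphic to $\mathcal R$.
\end{lemma}

\begin{proof}
Take a proper smooth embedding
$\iota\colon\R^3\times(-\infty,1]\to\mathcal R$. By the Cantrell--Stallings
theorem, a closed, locally flat copy of $\R^3$ in $\R^4$ is topologically
unknotted \cite{CKS12}. Hence $\iota$ extends to a homeomorphism
$\R^3\times\R\to\mathcal R$, along which we pull back the smooth structure. A
diffeomorphism $(0,1]\to(-\infty,1]$ which is the identity near $1$ then
identifies $\R^3\times(0,\infty)$ with the whole of $\mathcal R$.
\end{proof}

\subsection{The counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Put $l:=4-\dim\Orb$, $T:=(S^1)^l$ and $X:=\Orb\times T$. The torus $T$ acts on
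the $4$-manifold $X$ by translation, and on $V:=\mathbb C^l\oplus\R$ by
coordinatewise multiplication on $\mathbb C^l$. For $v=(z,w)\in V$, put
\[
u(v):=w^2|z_1|^2\cdots|z_l|^2,\qquad V_+:=\{u>0\}.
\]
The set $V_+$ is open, dense and invariant. On it we have the equivariant map
$\theta(v):=(z_1/|z_1|,\dots,z_l/|z_l|)\in T$.

\emph{Step 1: a second smooth structure on $X$.} Choose a proper smooth
embedding of $\R^3\times[-1,\infty)$ in $X$. If $l=0$, choose it inside the
part $N\times[1,\infty)$ of the collared end. Let $H_r$ be the image of
$\R^3\times[r,\infty)$. Let $X'$ be the space $X$ with the structure of
Lemma~\ref{lem:half} on the interior of $H_{-1}$ and the original structure
outside $H_1$. The interior of $H_0$ in $X'$ is a copy of $\mathcal R$.

Consider the vector field $\beta(x_4)\partial_{x_4}$ on $H_{-1}$, where
$\beta=0$ near $-1$ and $\beta=1$ on $[0,\infty)$, and extend it by zero to
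$X$. It is complete. Its flow $\tau_r$ maps $H_1$ onto $H_{1+r}$ for $r\geq0$.

\emph{Step 2: a smooth structure on $X\times V$.} Consider the diffeomorphism
\[
\Lambda\colon X\times V_+\to X\times V_+,\qquad
\Lambda(y,v):=\big(\tau_{-1/u(v)}(\theta(v)^{-1}y),\,v\big).
\]
It takes the diagonal action of $T$ to the action on the second factor alone.
The invariant set
\[
E:=\Lambda^{-1}(H_1\times V_+)
=\{(y,v):v\in V_+,\ y\in\theta(v)H_{1+1/u(v)}\}
\]
is closed in $X\times V$, because $T$ is compact and $H_r$ leaves every compact
set as $r\to\infty$. Let $Z$ be the space $X\times V$ with the following smooth
structure. Outside $E$ it is the product structure, and on $X\times V_+$ it is
the pullback by $\Lambda$ of the structure of $X'\times V_+$. The two agree on
the overlap. The diagonal action of $T$ on $Z$ is smooth and free, and the
projection $Z\to V$ is a submersion. Its fibre over $0$ is $X$, and its fibres
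over $V_+$ are diffeomorphic to $X'$.

\emph{Step 3: the groupoid.} Let $P:=Z\times S^1$ and $K:=T\times S^1$, where
the last circle acts on itself by translation and trivially on $Z$ and $V$. The
projection $\pi\colon P\to V$ is an equivariant submersion, and we put
$\G:=\G(\pi)$. This groupoid is proper and source-connected, and $\Orb=P_0/K$
is one of its orbits.

The map $\pi$ is topologically trivial and has five-dimensional fibres. By
Theorem~\ref{thm:KS} it is a smooth fibre bundle, hence a trivial one. The
principal bundle $P\to P/K$ has a continuous section, since
$P=\Orb\times K\times V$ as a space, and so it has a smooth section
$\varsigma$. The map $(p,y)\mapsto[p,\varsigma(y)]$ identifies $\bs$ with the
pullback of $\pi$ along $\pi\circ\varsigma$. Thus $\bs$ is trivial.

\emph{Step 4: there is no invariant linearization.} Suppose first that
$l\geq1$. Every invariant neighbourhood of $\Orb$ contains an orbit lying over
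a point of $V_+$, and such an orbit is diffeomorphic to $X'$. The orbits of the
linear model are the quotients $X/T_v$. The stabilizers $T_v$ are subtori, so
each four-dimensional orbit of the linear model is diffeomorphic to $X$. An
invariant linearization would therefore give $X'\cong X$. But $X'$ contains
$\mathcal R$, and $X$ is the product of a $3$-manifold with $S^1$. This
contradicts Lemma~\ref{lem:R}.

Suppose now that $l=0$. The orbits of $\G$ are the fibres of $Z\to\R$, and
those of the linear model are the fibres of $X\times\R\to\R$. An invariant
linearization gives, for small $w\neq0$, diffeomorphisms
$\lambda_w\colon X\to Z_{c(w)}$ with $c(w)\neq0$. Regarded as homeomorphisms of
$X$, they tend to the identity uniformly on compact sets as $w\to0$.

For small $w$, the open set $\lambda_w(N\times(0,\infty))$ meets the connected
set $N\times[1,\infty)$, while its frontier $\lambda_w(N\times\{0\})$ does not.
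Hence it contains $N\times[1,\infty)$. In the smooth structure of $Z_{c(w)}$,
the latter set contains a copy of $\mathcal R$. So $\lambda_w^{-1}$ embeds
$\mathcal R$ smoothly in $N\times(0,\infty)$, again contradicting
Lemma~\ref{lem:R}.
\end{proof}

\begin{remark}
In these examples $P$ is equivariantly homeomorphic over $V$ to $P_0\times V$,
so four-dimensional orbits cannot be allowed in Corollary~\ref{cor:top}. When
$\Orb$ is of finite type, the examples are also semi-invariantly linearizable.
So Theorem~\ref{thm:high} fails in each of the dimensions $1$, $2$, $3$ and
$4$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compact manifolds are linearizing by Theorem~\ref{thm:CS}. Manifolds of finite
type and dimension at least five are linearizing by Corollary~\ref{cor:high}.
In all the remaining cases of the statement, Theorem~\ref{thm:low} provides a
counterexample.
\end{proof}

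Two questions remain, both about manifolds of infinite type. By
Theorem~\ref{thm:high}, the first amounts to asking whether the assumptions of
Problem~\ref{prob} yield a semi-invariant linearization in these dimensions. By
Theorem~\ref{thm:low}, an example for the second could have no collared end.

\begin{question}\label{q}
Is every manifold of dimension at least five linearizing? Is any connected
non-compact $4$-manifold linearizing?
\end{question}

\end{document}
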